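\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{The shape of large balls in highly supercritical percolation, to third order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand the time constant of the planar percolation cluster to third order in $1-p$, with explicit coefficients and uniformly in the direction. Near the axes, the limit shape is governed to second order by the arctic ellipse, which gives a bound for every $p>1/2$. The third order is obtained by an entropy method.
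\end{abstract}

\section{Introduction}

This paper deals with the graph distance $D$ in bond percolation on $\Z^2$, when each edge is open with probability $p=1-\eps$ close to one. For $1/2<p<1$, Garet and Marchand \cite{GM04,GM07} proved that there is a norm $\mu$ such that, for every $\eta>0$,
\begin{equation}\label{eq:GM}
\limsup_{|x|_1\to\infty}\frac1{|x|_1}\log\P\Big(0\leftrightarrow x,\ \Big|\frac{D(0,x)}{\mu(x)}-1\Big|\ge\eta\Big)<0 .
\end{equation}
Large balls of the infinite cluster, once rescaled, converge to the unit ball of $\mu$.

For $p$ close to one, $\mu$ coincides with $|\cdot|_1$ in the oriented percolation cone \cite{Durrett,GM04}. In particular $\mu(1,1)=2$, and only directions of slope about $\eps$ or less are in question. Basdevant, Enriquez and Gerin \cite{BEG} showed that $\mu(1,0)=1+\eps/2+o(\eps)$. With Gou\'er\'e \cite{BEGG}, they then proved that
\[
\mu(1,\lambda\eps)=1+\frac{1+\lambda^2}{2}\,\eps+O(\eps^2),\qquad 0\le\lambda\le1,
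\]
which is the most precise estimate we know of. We determine the next two terms. Set
\[
e_p(y)=\begin{cases}\sqrt{1/p+y^2/\eps}&\text{if }0\le y\le\eps/p,\\ 1+y&\text{if }y\ge\eps/p,\end{cases}
\qquad
\psi(\lambda)=\frac{(1-\lambda^2)(3+\lambda^2)^2}{32}.
\]

\begin{theo}\label{th:main}
As $\eps\to0$, uniformly in $0\le y\le1$,
\[
\mu(1,y)=e_p(y)+\eps^3\,\psi\big(\min(y/\eps,1)\big)+O(\eps^{3+1/20}).
\]
In particular, uniformly in $0\le\lambda\le1$,
\[
\mu(1,\lambda\eps)=1+\frac{1+\lambda^2}{2}\eps+\frac{(1-\lambda^2)(3+\lambda^2)}{8}\eps^2
+\frac{19-5\lambda^2+\lambda^4+\lambda^6}{32}\eps^3+O(\eps^{3+1/20}).
\]
\end{theo}

By symmetry this covers all directions. On the axis it gives $\mu(1,0)=1+\frac12\eps+\frac38\eps^2+\frac{19}{32}\eps^3+O(\eps^{3+1/20})$. The function $e_p$ describes the ellipse $x^2/p+y^2/(1-p)=1$, inscribed in the $\ell^1$ ball and known from domino tilings of the Aztec diamond \cite{JPS}. It also gives a non-asymptotic bound.

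\begin{theo}\label{th:lower}
For all $1/2<p<1$ and $y\ge0$, $\mu(1,y)\ge e_p(y)$. In particular $\mu(1,0)\ge1/\sqrt p$.
\end{theo}

This bound is exact up to $O(\eps^3)$, whereas for $\lambda<1$ that of \cite[Theorem 2]{BEGG} is off at order $\eps^2$.

Among later works, Cerf and Dembin \cite{CD} proved that $\mu$ is Lipschitz in $p$ away from $1/2$, and Basdevant, Gou\'er\'e and Th\'eret \cite{BGT} found the first-order behaviour of first-passage percolation with rare edges of length zero. A proof of strict convexity of the limit shape for exponential passage times was recently given in \cite{OpenAI}. We do not prove strict convexity here. Theorem~\ref{th:main} only shows that an interval of $[0,\eps]$ on which $\mu(1,\cdot)$ is affine has length $O(\eps^{2+1/40})$. We also expect the remainder in Theorem~\ref{th:main} to be $O(\eps^4)$, and the expansion to continue to all orders, but our method gives neither.

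Our starting point is the idea of \cite{BEG,BEGG} that the distances along a column evolve almost like a totally asymmetric simple exclusion process (TASEP). Section~\ref{sec:tasep} expands this evolution in terms of TASEP jumps, and Section~\ref{sec:lower} proves Theorem~\ref{th:lower}. In Section~\ref{sec:reduction}, a Lindeberg-type replacement turns percolation into a small perturbation of a continuous-time process. Section~\ref{sec:third} computes the speed of this perturbation on a ring, and the Appendix passes from the ring to the plane.

The proof in \cite{BEGG} repairs one geodesic of a solvable model. This cannot be expected to give an exact correction, since a defect costs nothing when another geodesic avoids it. We instead test the distances against an independent stationary profile, as in the Busemann function approach to last-passage percolation. An exact identity then reduces the problem to the local statistics at the minimum of the sum of the two profiles (for related statistics in a solvable model, see \cite{MSZ}). These are found by the entropy method of \cite{DV,GPV}.

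Outside Section~\ref{sec:lower}, $\eps$ is small enough. The constants $c,C$ and those in $O(\cdot)$ are absolute.

\section{The connection with TASEP}\label{sec:tasep}

\subsection{Profiles and test functions}

A \emph{profile} is a function $h:\Z\to\Z$ with $|h(y+1)-h(y)|=1$ for all $y$. We code its steps by \emph{letters}: $1$ for a step down and $0$ for a step up. For a set of rows $A\subsetneq\Z$ and a $1$-Lipschitz function $h$, put
\[
W_Ah(y)=\min_{x\notin A}\big(h(x)+|x-y|\big),\qquad R_y=W_{\{y\}} .
\]
Suppose that all vertical edges are open, and let $A_n$ be the set of rows that are closed between columns $n-1$ and $n$. Then $D(0,(n,\cdot))-n$ is obtained from $|\cdot|$ by applying $W_{A_1},\dots,W_{A_n}$ in turn. The map $R_y$ raises a local minimum at $y$ by $2$. It changes the letters $10$ into $01$, which is a TASEP jump. More generally, $W_A$ sorts the letters adjacent to each interval of $A$.

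For two profiles, let $\pr hg=\min_y(h(y)+g(y))$, and let $\cA=\cA(h,g)$ be the set of minimizers. We have
\begin{equation}\label{eq:sym}
\pr{W_Ah}{g}=\min_{x\notin A}(h+g)(x)=\pr{h}{W_Ag}.
\end{equation}
We work in two settings. In the \emph{plane}, $h$ and $g$ tend to $+\infty$ at $\pm\infty$. On the \emph{ring} of size $L$ with slope $\theta$, we have $h(y+L)=h(y)+\theta L$ and $g(y+L)=g(y)-\theta L$; rows are counted modulo $L$, and all obstacles are repeated periodically. In both settings, we list the rows $x_1,x_2,\dots$ in nondecreasing order of $h+g$.

Consider a vertical strip of width $m$ with open boundary columns, and a set $\omega$ of closed edges in it. Let $f(\omega)$ be the minimum of $h(a)+g(a')+|\gamma|-m$ over open paths $\gamma$ in the strip from row $a$ on the left to row $a'$ on the right. A finite sequence of maps $W_A$ is the special case where no vertical edge is closed.

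\begin{lem}\label{lem:rows}
If row $x_k$ has no closed horizontal edge, then $f(\omega)$ is attained by a path staying in rows $x_1,\dots,x_k$.
\end{lem}
\begin{proof}
The straight path along $x_k$ costs $(h+g)(x_k)$. A path visiting row $x$ costs at least $h(a)+|a-x|+|x-a'|+g(a')\ge(h+g)(x)$.
\end{proof}

A \emph{test function} is a function $F(h)=\pr hg$, or an average of such functions over a random $g$. The maps $W_A$ act on functions by $W_AF(h)=F(W_Ah)$, so products of operators are read chronologically from left to right. By \eqref{eq:sym}, they send test functions to test functions. For two operators, $X=Y+O(\eta)$ means that $|XF(h)-YF(h)|\le C\eta$ for all test functions $F$ and all profiles $h$.

Put $u_y=R_y-1$. The quantity $u_{y_1}\cdots u_{y_j}F(h)$ is an alternating sum of values of $f$ with at most $j$ closed edges, and these values differ by at most $2j$. By Lemma~\ref{lem:rows}, it vanishes unless every $y_i$ is among $x_1,\dots,x_{j+1}$. Hence
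\begin{equation}\label{eq:bounded}
\sum_{y_1,\dots,y_j}|u_{y_1}\cdots u_{y_j}F(h)|\le C_j .
\end{equation}
Call $X=\sum_yX_y$ \emph{local} if $X_y$ is the translate of a fixed linear combination of nonempty products of $u_{y-1},u_y,u_{y+1}$.

\begin{lem}\label{lem:insert}
Let $X$ be local. Insert random strips, or random sequences of maps $W_A$, before and after $X$. If each given row is touched by their closed edges with probability at most $\eta$, then the expected value of $XF(h)$ changes by $O(\eta)$.
\end{lem}
\begin{proof}
Each $X_y$ involves three rows only. If $x_1,\dots,x_4$ are untouched, Lemma~\ref{lem:rows} shows that nothing changes. Otherwise, use \eqref{eq:bounded}.
\end{proof}

\subsection{Expansion of one column}

One checks on letters that $u_y^2=-u_y$, that $u_yu_{y\pm1}u_y=0$, and that $u_x$ and $u_y$ commute if $|x-y|\ge2$. Define the local operators
\begin{gather*}
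U_1=\sum_yu_y,\qquad U_2=\sum_y(u_yu_{y+1}+u_{y+1}u_y),\qquad U_4=\sum_yu_yu_{y-1}u_{y+1}u_y,\\
U_3=\sum_y(u_{y-1}u_yu_{y+1}+u_{y+1}u_yu_{y-1}),\qquad U_3'=\sum_y(u_yu_{y-1}u_{y+1}+u_{y-1}u_{y+1}u_y).
\end{gather*}
The effect of one column with open vertical edges is, to third order,
\[
P=\sum_{|A|\le3}\eps^{|A|}\sum_{B\subset A}(-1)^{|A\setminus B|}W_B .
\]
Call a product of distinct $u_y$'s \emph{simple}, and count it once up to commutations. For an interval $A$ of at most three rows, $W_A$ is the sum of all simple products indexed by subsets of $A$, plus $u_yu_{y-1}u_{y+1}u_y$ if $A=\{y-1,y,y+1\}$. Indeed, an initial $0$ or a final $1$ never moves, so it suffices to check this on $10$, $100$, $110$, $1000$, $1010$, $1100$ and $1110$, where the sum telescopes. Therefore
\begin{equation}\label{eq:P}
P=\sum_{w\text{ simple},\ |w|\le3}\eps^{|w|}w+\eps^3U_4 .
\end{equation}
We shall compare $P$ with the semigroup of the Markov generator
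\[
\cL=\Big(\eps-\frac{\eps^2}2\Big)\sum_y(R_y-1)+\frac{\eps^2}2\sum_y(W_{\{y,y+1\}}-1)
=\Big(\eps+\frac{\eps^2}2\Big)U_1+\frac{\eps^2}2U_2 .
\]
Call a set of rows \emph{sparse} if no two of them are adjacent. Put
\[
z=\frac\eps p,\qquad
\Lambda=\sum_{A\text{ sparse}}(-z)^{|A|}\prod_{y\in A}u_y,\qquad
K=\tfrac13U_1+\tfrac43U_2+\tfrac13U_3+\tfrac16U_3'+U_4 .
\]
If $A$ is sparse and nonempty, raising the local minima in $B\subset A$ increases $\pr hg$ by $2\cdot\one_{\cA\subset B}$. Hence, for $F=\pr\cdot g$,
\begin{equation}\label{eq:uA}
\Big(\prod_{y\in A}u_y\Big)F(h)=2\cdot\one_{\cA=A}.
\end{equation}
In particular, the terms of $\Lambda$ with $|A|\ge4$ add up to $O(\eps^4)$.

\begin{lem}\label{lem:algebra}
We have
\[
e^{\cL}+\eps^3K=P+\eps^3U_2+O(\eps^4),\qquad e^{\cL}\Lambda=1+\eps^3(U_2+U_4-K)+O(\eps^4),
\]
and these identities also hold for formal series modulo $\eps^4$.
\end{lem}
\begin{proof}
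By \eqref{eq:bounded} and Taylor's formula, it suffices to treat formal series. Modulo $\eps^4$, $e^\cL$ is a combination of simple products. The coefficient is $\eps-\eps^3/3$ for $u_y$ and $\eps^2-\eps^3/3$ for $u_yu_{y\pm1}$. It is $2\eps^3/3$ for the terms of $U_3$, $5\eps^3/6$ for those of $U_3'$, and $\eps^{|w|}$ for every other simple $w$. With \eqref{eq:P}, this gives the first identity.

The Cartier--Foata formula \cite{CF} states that $\Lambda^{-1}=\sum_wz^{|w|}w$, the sum being over all words in the $u_y$'s up to commutations. In a word of length at most three, a repeated factor either kills the word or is removed by $u_y^2=-u_y$. Since $z-z^2+z^3-\dots=\eps$, we get $\Lambda^{-1}=P-\eps^3U_4$ modulo $\eps^4$. The second identity follows.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Opening all vertical edges can only decrease distances. We build slower profiles $\tilde h_n$, starting from $\tilde h_0=|\cdot|$. During step $n$, each local minimum is tested once and is raised with probability $\eps$. This includes the minima created during the step. The first test in row $y$ succeeds if $y\in A_n$, and further tests in that row use fresh coins. Rows outside $A_n$ do not move, so $\tilde h_n\le W_{A_n}\tilde h_{n-1}$. By induction, $D(0,(n,y))\ge n+\tilde h_n(y)$.

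For $i,j\ge1$, let $G(i,j)$ be the step at which row $i-j$ reaches height $i+j$. The tests are independent, so
\[
G(i,j)=\max\big(G(i-1,j),G(i,j-1)\big)+\xi_{ij},\qquad G(0,\cdot)=G(\cdot,0)=1,
\]
where the $\xi_{ij}$ are i.i.d.\ with $\P(\xi_{ij}=k)=\eps p^k$, $k\ge0$. The shape theorem for geometric last-passage percolation (\cite{JPS}, \cite[Theorem 1.1]{Joh}) says that, for $\alpha,\beta>0$,
\[
\frac{G(\lfloor n\alpha\rfloor,\lfloor n\beta\rfloor)}n\longrightarrow\frac{p(\alpha+\beta)+2\sqrt{p\alpha\beta}}{\eps}.
\]
If $\alpha-\beta=y<\eps/p$, this limit equals $1$ when $(1+\alpha+\beta)^2=1/p+y^2/\eps$. Thus $1+\tilde h_n(\lfloor ny\rfloor)/n\to e_p(y)$ in probability. For $y\ge\eps/p$ the bound is trivial.
\end{proof}

\section{Reduction to a continuous-time model}\label{sec:reduction}

Let $m=\lfloor\eps^{-1/4}\rfloor$, and choose a multiple $b$ of $m$ such that
\[
\tau:=b\eps\in[\eps^{1/20},2\eps^{1/20}] .
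\]
All errors in the time constant will be $O(\eps^3\tau)$.

\subsection{How to handle vertical edges}

A \emph{staircase} consists of the three edges of a path $(x-1,y),(x,y),(x,y'),(x+1,y')$ with $|y-y'|=1$. For a set $B$ of at most three edges, let $B^*$ be the set of its horizontal edges, unless $B$ is a staircase. In that case, $B^*$ consists of the edges of rows $y$ and $y'$ between columns $x-1$ and $x$.

\begin{lem}\label{lem:three}
Let $B$ be a set of at most three closed edges in a strip with open boundary columns, or in the interior of a rectangle. Distances from the left side to the right side are the same for $B$ and for $B^*$. In a rectangle, replacing $B$ by $B^*$ does not increase the distance between any two boundary points.
\end{lem}
\begin{proof}
We may assume that $B$ has a vertical edge, hence at most two horizontal ones. Consider paths that cross along a single row and move vertically only on the two sides. They do not feel the vertical edges of $B$. If some row between the rows of the endpoints (inclusive) is free, such a path has the $\ell^1$ length. Otherwise the best one has the $\ell^1$ length plus $2$. By parity, it can only be beaten by a monotone path which switches between two adjacent blocked rows, between their two closed edges. A single closed vertical edge forbids a switch that was otherwise possible exactly when $B$ is a staircase. This proves the first claim.

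The second claim is obvious if $B^*\subset B$. For a staircase, the distance for $B^*$ is the $\ell^1$ distance, except for left-to-right crossings, which were just treated.
\end{proof}

For $n\in b\Z$ positive, open all edges contained in $\{x\le0\}$ or in $\{x\ge n\}$. Let $T_n$ be the resulting distance from $(0,0)$ to $(n,\lfloor ny\rfloor)$. Let $T_n'$ be the same distance when the columns with abscissa in $m\Z$ are opened as well.

\begin{prop}\label{prop:slab}
For $0\le y\le1$, we have $\E T_n/n\to\mu(1,y)$ and
\[
0\le\E T_n-\E T_n'\le Cn(\eps^4+\eps^3/m)+C .
\]
\end{prop}
\begin{proof}
We use the following topological fact (\cite[Proposition 3]{BEGG}, whose proof applies to any path). A lattice path between two points of the infinite cluster can be turned into an open path by going around the finite closed dual clusters $\mathcal C$ that it crosses, and each of them adds at most $6|\mathcal C|$ edges.

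Applied to a deterministic path, this shows that $T_n/n$ is bounded in $L^2$. Joining the points of the infinite cluster on columns $0$ and $n$ that are closest to the endpoints, we get from \eqref{eq:GM} that $T_n/n\le\mu(1,y)+o(1)$ in probability. Conversely, a geodesic contains a crossing of the strip in the original configuration. So \eqref{eq:GM} and a union bound give $T_n/n\ge\inf_{y'}(\mu(1,y')+|y-y'|)-o(1)$ in probability. The function $\mu(1,\cdot)$ is convex and even, is at least $1+|\cdot|$, and equals $2$ at $1$. It therefore has a subgradient in $[0,1]$ at $y$, and the infimum is $\mu(1,y)$.

Let $\omega$ be the set of closed edges. Group them into \emph{clumps} by linking edges at distance at most $100$. A clump is \emph{bad} if it has at least four edges, or if it has three edges, one of which lies on a column of $m\Z$. Let $\omega^-$ be $\omega$ without its bad clumps. Surround each edge of $\omega^-$ by a rectangle with margin $1$, and repeatedly replace two intersecting rectangles by their bounding rectangle. We end with disjoint rectangles of bounded size, each containing at most three edges of $\omega^-$. Replace the content $B$ of each rectangle by $B^*$, and call the result $\omega^*$. Opening the columns of $m\Z$ destroys no staircase of $\omega^-$. Hence $T_n'\ge T_n(\omega^*)$ by Lemma~\ref{lem:three}.

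Move the two endpoints $10$ steps outwards, which adds $20$ to all distances. In $\omega^*$ only horizontal edges are closed. By the formula for $W_A$, there is a geodesic which, before the last column, moves vertically only when it faces a closed edge, and then goes to the first open row above or below. It crosses every rectangle that it meets from left to right. By Lemma~\ref{lem:three}, we can modify it inside the rectangles into a path $\gamma$ of the same length which is open in $\omega^-$. We choose $\gamma$ as a function of $\omega^-$. It has $O(1)$ edges in each column but the last. The topological fact gives
\[
T_n\le T_n(\omega^*)+6\sum_{\Gamma\text{ bad clump}}|\Gamma|\,\one_{\Gamma\cap\gamma\ne\emptyset}.
\]
Opening a bad clump does not change $\omega^-$. Hence, for each possible bad clump $\Gamma$,
\[
\P(\Gamma\text{ is a clump},\ \Gamma\cap\gamma\neq\emptyset)\le(\eps/p)^{|\Gamma|}\,\P(\Gamma\cap\gamma\ne\emptyset).
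\]
At most $C^k$ possible clumps of size $k$ contain a given edge, and the bad ones of size three lie within bounded distance of a column of $m\Z$. Summing over $\Gamma$ concludes the proof.
\end{proof}

The columns of $m\Z$ cut the plane into independent strips. Let $S$ be the Markov operator of one strip, so that $SF(h)=\E f(\omega)$ for $F=\pr\cdot g$.

\begin{lem}\label{lem:S}
$S^{b/m}=e^{b\cL}+b\eps^3K+O(b\eps^3\tau)$.
\end{lem}
\begin{proof}
Let $E_0$ be the set of edges of the strip with both ends in rows $x_1,\dots,x_4$, so $|E_0|\le8m$. By Lemma~\ref{lem:rows}, $f(\omega)=f(\omega\cap E_0)$ unless these four rows are all blocked. That event has probability at most $(m\eps)^4$. Moreover $f(\omega)-f(\emptyset)$ is at most twice the distance from $x_1$ to a free row, which has bounded conditional expectation on that event. Put $\hat f(B)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}f(B')$. Then $|\hat f(B)|\le C2^{|B|}$ for nonempty $B\subset E_0$, and $\hat f(B)=0$ if $|B|\le3$ and $B\not\subset E_0$. Therefore
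\[
\E f(\omega)=\sum_{|B|\le3}\eps^{|B|}\hat f(B)+O(m^4\eps^4).
\]
The sets $B$ without vertical edges give the part of $P^m$ of degree at most three. By Lemma~\ref{lem:three}, the other sets contribute only if they are staircases. A staircase contributes $W_{\{y,y'\}}-R_yR_{y'}=u_{y'}u_y$, for a total of $(m-1)\eps^3U_2$. Since $m^4\eps^4\le\eps^3$, Lemma~\ref{lem:algebra} yields $S=e^{m\cL}+m\eps^3K+O(\eps^3)$. Now write
\[
S^{b/m}-e^{b\cL}=\sum_{0\le j<b/m}S^j(S-e^{m\cL})e^{(b-(j+1)m)\cL},
\]
and apply Lemma~\ref{lem:insert} to $K$ with $\eta=C\tau$. Note that $1/m\le\tau$.
\end{proof}

\subsection{The smoothed model}

The operator $K$ is not a Markov generator. We realize it as a small change of measure.

The process with generator $\cL$ is driven by Poisson \emph{marks} of types $R_y$ and $W_{\{y,y+1\}}$. Write $K=\sum_yK_y$ with $K_y=\sum_wk_wR^y_w$. Here $w$ ranges over words of length at most four (possibly empty), $R_w^y$ is the corresponding product of $R_{y-1},R_y,R_{y+1}$, and $\sum_wk_w=0$.

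In a time block of length $b$, split the rows into consecutive triples, with a uniform offset modulo $3$. Under the Poisson law, the sequence of $R$-marks of a triple equals $w$ with probability at least $c\tau^4$. Independently for each triple, add $3b\eps^3k_w=3\tau\eps^2k_w$ to this probability, for every $w$. Keep the conditional law of the times, and leave the $W$-marks unchanged. Blocks are independent. This is the \emph{smoothed model}, and $M$ denotes the Markov operator of one block. On the ring, we always take $L\in6\Z$.

Relative entropy is bounded by the $\chi^2$ divergence. So, on the ring, the marks of one block have relative entropy at most
\begin{equation}\label{eq:ent}
CL(\tau\eps^2)^2\tau^{-4}=CL\eps^4\tau^{-2}
\end{equation}
with respect to Poisson marks.

\begin{lem}\label{lem:M}
In the plane and on the ring, $M=e^{b\cL}+b\eps^3K+O(b\eps^3\tau)$.
\end{lem}
\begin{proof}
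Multiply the change of probabilities by $s\in[0,1]$ and fix the offset. The derivative in $s$ of the expected value of $F$ is $3b\eps^3\sum_y\E Z_y$. The sum is over the centres of the triples, and $Z_y$ is $\sum_wk_w$ times the value of $F$ when the $R$-marks of triple $y$ are replaced by $w$. We have $|Z_y|\le C$.

Each row is marked with probability $O(\tau)$. If the triple meets $\{x_1,\dots,x_4\}$, then $\E Z_y=K_yF(h)+O(\tau)$ by Lemma~\ref{lem:rows}. For the other triples, $K_yF(h)=0$. For these, compute $\E Z_y$ conditionally on the triple having no $R$-mark, which does not change its value and costs at most a factor $2$ in upper bounds. Let $\cN$ be the index of the fourth unmarked row in the list $x_1,x_2,\dots$ (on the ring, $\cN=L$ if there is none). By Lemma~\ref{lem:rows}, $Z_y=0$ unless the triple meets $\{x_1,\dots,x_\cN\}$. These triples thus contribute at most $C\,\E[\cN\one_{\cN>4}]$. Distinct rows that are congruent modulo $3$ are marked independently, so $\P(\cN>k)\le k^3(C\tau)^{\lceil(k-3)/3\rceil}$ for $k\ge4$, and this contribution is $O(\tau)$. Finally, average over the offset and integrate in $s$.
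\end{proof}

For $t\in b\Z$, let $d_t(x,\cdot)$ be the image of $|\cdot-x|$ after $t/b$ blocks in the plane. By subadditivity, $\bar d(y)=\lim_t\E d_t(0,\lfloor ty\rfloor)/t$ exists, and it is convex and $1$-Lipschitz. By Lemmas~\ref{lem:S} and~\ref{lem:M}, $S^{b/m}=M+O(b\eps^3\tau)$. Replace the blocks one at a time, using that $M$ preserves test functions. With Proposition~\ref{prop:slab}, we obtain
\begin{equation}\label{eq:mud}
\mu(1,y)=1+\bar d(y)+O(\eps^3\tau),\qquad0\le y\le1 .
\end{equation}

For $|\theta|\le1$, start the smoothed model from $h_0(y)=\theta y$. Let $H(\theta)=\lim_t\E h_t(0)/t$, and let $H_L(\theta)$ be the same limit with $L$-periodic marks. Put
\[
J(\theta)=\sqrt{(1-\eps\theta^2)/p}-1,\qquad L_0=6\lceil\eps^{-13/4}\rceil .
\]

\begin{prop}\label{prop:ring}
\begin{enumerate}
\item These limits exist, $H_L(\theta)\to H(\theta)$ as $L\to\infty$, the function $H$ is $1$-Lipschitz, and $\bar d(y)=\max_{|\theta|\le1}(H(\theta)+\theta y)$.
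\item Assume that $H=J+O(\eps^3)$ on $[-1,1]$. If $|\theta|\le1-\tau$ and $H_{L_0}(\theta)=J(\theta)+O(\eps^3)$, then $H(\theta)=H_{L_0}(\theta)+O(\eps^3\tau)$.
\end{enumerate}
\end{prop}

The proof is given in the Appendix.

\section{The third-order term}\label{sec:third}

We now work on a ring with $L\ge\eps^{-3}$, $|\theta|<1$ and $\theta L\in2\Z$. Set
\[
\rho=\frac{1+\theta}2,\qquad\sigma=\rho(1-\rho)=\frac{1-\theta^2}4 .
\]
A profile $g$ of slope $-\theta$ has $N=\rho L$ letters $1$ per period. Let $k(g)$ be its number of local minima per period, and let $\nu$ be the law on letters proportional to $p^{k(g)}$. Let $\nu'$ be the analogous law for slope $\theta$. We take $g$ with law $\nu$ and $g(0)=0$, and define the test function
\[
\Phi(h)=\E\pr hg .
\]

\subsection{An exact identity}

The law $\nu$ is the known stationary law of the parallel TASEP \cite{SSNI,JPS}, taken at the \emph{negative} jump probability $-z$. This is the source of the next result.

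\begin{prop}\label{prop:exact}
Let $\kappa=\nu(k)/L$. For every profile $h$ of slope $\theta$,
\[
\Lambda\Phi(h)=\Phi(h)-2z\kappa .
\]
Moreover, $2z\kappa=J(\theta)+O(\eps^{7/2})$, and $\P(|\cA(h,g)|=1)=\sigma+O(\eps)$.
\end{prop}
\begin{proof}
By \eqref{eq:sym}, we may let $\Lambda$ act on $g$. It is the signed kernel which raises each local minimum with weight $-z$ and leaves it with weight $1+z=1/p$. A predecessor of $g'$ is obtained by lowering a set $B$ of local maxima of $g'$, and there are $k(g')$ local maxima. The total mass sent to $g'$ by the weights $p^k$ is therefore
\[
\sum_B\big(-z/(1+z)\big)^{|B|}=(1-\eps)^{k(g')} .
\]
So $\nu$ is invariant. Let $\bar g$ be the average of $g$ over a fixed period. Then $\pr hg-\bar g$ depends only on the letters of $g$, while $\Lambda$ changes $\bar g$ by $-2zk(g)/L$. This gives the identity.

There are $\frac Lk\binom{N-1}{k-1}\binom{L-N-1}{k-1}$ configurations with $k$ minima. Hence the law $(w_k)$ of $k$ satisfies
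\[
\frac{w_{k+1}}{w_k}=\frac{p(N-k)(L-N-k)}{k(k+1)} .
\]
This ratio decreases by a factor at least $e^{1/L}$ at each step. At distance $j$ from the mode we thus have $w_k\le e^{-j(j-1)/(2L)}$, and so $\mathrm{Var}(k/L)\le CL^{-1/2}$. The ratio formula also gives $\nu(k(k-1))=p\,\nu((N-k)(L-N-k))$. It follows that
\[
z\kappa^2+\kappa-\sigma=O(L^{-1}+\eps L^{-1/2}).
\]
Therefore $2z\kappa=\sqrt{1+4z\sigma}-1+O(\eps^{7/2})$, and $\sqrt{1+4z\sigma}-1=J(\theta)$. Finally, by \eqref{eq:uA} the identity reads $\E[(-z)^{|\cA|}\one_{\cA\text{ sparse}}]=-z\kappa$, which gives the last claim.
\end{proof}

Put $\Psi=(U_2+U_4)\Phi$. Proposition~\ref{prop:exact} and Lemma~\ref{lem:algebra} give
\[
e^\cL\Phi=\Phi+J(\theta)+\eps^3(\Psi-K\Phi)+O(\eps^{7/2}).
\]
Iterate this $b$ times, using Lemma~\ref{lem:insert}, and apply Lemma~\ref{lem:M}. We get $M\Phi=\Phi+b(J(\theta)+\eps^3\Psi)+O(b\eps^3\tau)$.

Start the letters of $h$ from a stationary law of $M$, and let $\pi$ be the time average of their law over one block. By Lemma~\ref{lem:insert}, this averaging changes the mean of $\Psi$ by $O(\tau)$. Since $\Phi(h)-h(0)$ is bounded,
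\begin{equation}\label{eq:HL}
H_L(\theta)=J(\theta)+\eps^3\pi(\Psi)+O(\eps^3\tau).
\end{equation}

Let $\chi^\pm_y(g)=\one_{g(y\pm2)=g(y)}$. In each product in $U_2$ or $U_4$, perform all the jumps but the last, and take the new configuration as the variable. This changes $k$ by $O(1)$. So, whenever the $u_yF$ depend only on the letters,
\begin{equation}\label{eq:change}
\begin{aligned}
\nu(U_2F)&=\sum_y\nu\big((\chi_y^-+\chi_y^+)(1+O(\eps))\,u_yF\big),\\
\nu(U_4F)&=\sum_y\nu\big(\chi_y^-\chi_y^+(1+O(\eps))\,u_yF\big).
\end{aligned}
\end{equation}
Here the terms $O(\eps)$ are functions of the letters, and the same holds for $\nu'$. Both $U_2$ and $U_4$ are invariant under reversal of products, so in $\Psi$ they may act on $g$. By \eqref{eq:uA},
\begin{equation}\label{eq:Psi}
\Psi(h)=2\sum_x\E\big[\one_{\cA=\{x\}}(\chi_x^-+\chi_x^++\chi_x^-\chi_x^+)(g)\big]+O(\eps).
\end{equation}
In particular $|\Psi|\le C(\sigma+\eps)$. Using \eqref{eq:HL}, and then the first part of Proposition~\ref{prop:ring}, we get
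\begin{equation}\label{eq:crude}
H_L(\theta)=J(\theta)+O(\eps^3(\sigma+\tau)),\qquad H(\theta)=J(\theta)+O(\eps^3(\sigma+\tau)).
\end{equation}
The second estimate holds for all $|\theta|\le1$. This already gives the second-order term. It remains to compute $\pi(\Psi)$.

\subsection{The entropy estimate}

From now on, $L=L_0$. The TASEP on the ring is irreducible, so $\pi$ charges every configuration. Write $\pi=\phi^2\nu'$ with $\phi>0$. Let $h^y$ be $h$ with the two letters adjacent to $y$ exchanged, and set
\[
\cD=\sum_y\nu'\big((\phi(h^y)-\phi(h))^2\big).
\]

\begin{lem}\label{lem:dirichlet}
$\cD\le CL\eps^4\tau^{-3}\le C\eps^{3/5}$.
\end{lem}
\begin{proof}
Put $r_y=p+\frac\eps2(\chi_y^-+\chi_y^+)$. We first claim that $\sum_y\nu'(r_yu_yF)=0$ for every function $F$ of the letters. Let $N_w$ be the number of occurrences of the word $w$ on the ring. The weight of $\alpha10\beta$ is $p^{\beta-\alpha}$ times that of $\alpha01\beta$. Hence the sum equals $\nu'(FZ)$, where
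\[
Z=\tfrac{1+p}2(N_{0010}-N_{0100}+N_{1011}-N_{1101})-p(N_{1100}-N_{0011})-(N_{0101}-N_{1010}).
\]
Since $N_{001}=N_{100}$ and $N_{011}=N_{110}$, the four differences $N_{0010}-N_{0100}$, $N_{1011}-N_{1101}$, $N_{1100}-N_{0011}$ and $N_{0101}-N_{1010}$ are equal. So $Z=0$.

Subtract $\eps+\frac32\eps^2$ times this null sum from $\nu'(\cL F)$, and use \eqref{eq:change}. We find that $\nu'(\cL F)=\sum_y\nu'(O(\eps^3)u_yF)$. For $F=\phi^2$, the Cauchy--Schwarz inequality gives $|\nu'(\cL\phi^2)|\le C\eps^3\sqrt{L\cD}$. The function $\cL\phi^2-2\phi\cL\phi$ is the sum over marks of the rate times the squared increment of $\phi$. Hence
\[
-\nu'(\phi\cL\phi)\ge c\eps\cD-C\eps^3\sqrt{L\cD}.
\]
With Poisson marks, $\frac{\phi(h_b)}{\phi(h_0)}\exp\big(-\int_0^b\frac{\cL\phi}{\phi}(h_s)\,ds\big)$ has mean one. By the entropy inequality, the mean of its logarithm in the smoothed model is at most the bound \eqref{eq:ent}. By stationarity, this mean equals $-b\,\pi(\cL\phi/\phi)=-b\,\nu'(\phi\cL\phi)$. Thus
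\[
c\eps\cD-C\eps^3\sqrt{L\cD}\le CL\eps^5\tau^{-3},
\]
and the lemma follows.
\end{proof}

\subsection{The letters near the minimum}

\begin{lem}\label{lem:local}
$\pi(\Psi)=2\sigma(1-\sigma)^2+O(\tau)=\psi(\theta)+O(\tau)$.
\end{lem}
\begin{proof}
Let $\ell=\lceil\eps^{-1/9}\rceil$. A permutation of at most $2\ell$ letters changes the weights $\nu$ and $\nu'$ by a factor between $1/2$ and $2$. Let $s$ be a permutation of the $2\ell$ letters closest to $0$, and let $s_x$ be its translate at $x$. It is a product of at most $C\ell^2$ adjacent exchanges, each being used at most $C\ell$ times. By Cauchy--Schwarz and Lemma~\ref{lem:dirichlet},
\begin{equation}\label{eq:perm}
\sum_x\nu'\big((\phi(s_xh)-\phi(h))^2\big)\le C\ell^4\cD\le C\tau^2 .
\end{equation}
In the rest of the proof, $(h,g)$ has law $\pi\otimes\nu$.

\medskip\noindent\emph{Step 1: frequencies.}
We claim that, with probability $1-O(\tau)$, the following hold for all windows of $\ell$ consecutive letters.
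\begin{itemize}
\item[(a)] If $I$ is the set of positions in the window where $h$ has a given letter, then $g$ has $\rho|I|+O(\tau\ell)$ letters $1$ in $I$.
\item[(b)] The frequencies of the letter $0$ of $h$ in two adjacent windows differ by at most $\tau$.
\end{itemize}
For (a), condition on $h$. Draw $|I|$ positions of the ring uniformly without replacement, and bring their letters to $I$ by a permutation moving at most $2\ell$ positions. This shows that the law of the letters of $g$ in $I$ is at most twice that of a sample without replacement. By Hoeffding's inequality \cite{Hoef}, (a) fails somewhere with probability at most $CLe^{-c\tau^2\ell}$. This is $O(\tau)$, because $\tau^2\ell\ge\eps^{-1/90}$.

For (b), let $B_x$ be the event that it fails for the two windows meeting at $x$. Then
\[
\pi(B_x)\le2\nu'\big(\phi(s_xh)^2\one_{B_x}(h)\big)+2\nu'\big((\phi(s_xh)-\phi(h))^2\big).
\]
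Average over a uniform permutation $s$. After the change of variable $h\mapsto s_xh$, Hoeffding's inequality bounds the first term by $Ce^{-c\tau^2\ell}$. Sum over $x$ and use \eqref{eq:perm}. This proves the claim.

Suppose that (a) and (b) hold and that $\cA=\{x\}$. Since $(h+g)(x+\ell)>(h+g)(x)$, the window to the right of $x$ has more letters $0$ of $h$ than letters $1$ of $g$. In the window to the left, the opposite holds. By (a) and (b), the frequency of the letter $0$ of $h$ is therefore $\rho+O(\tau)$ in both windows.

Let $\zeta^+_j(x)$ be the indicator that $(h,g)$ has letters $(0,1)$ at the $j$-th step to the right of $x$. Let $\zeta^-_i(x)$ be the indicator that it has letters $(1,0)$ at the $i$-th step to the left. By (a) again,
\begin{equation}\label{eq:freq}
\frac1{\ell-1}\sum_{j=2}^\ell\zeta_j^+(x)=\rho^2+O(\tau),\qquad
\frac1{\ell-1}\sum_{i=2}^\ell\zeta_i^-(x)=(1-\rho)^2+O(\tau).
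\end{equation}

\medskip\noindent\emph{Step 2: moving flat steps.}
On $\{\cA=\{x\}\}$, both profiles have a local minimum at $x$, and $h+g$ does not return to its minimum at $x\pm2$. Hence $\chi^\pm_x(g)=\zeta_2^\pm(x)$ on this event. For $2\le i,j\le\ell$, put
\[
E_x^{ij}=\{\cA=\{x\},\ \zeta_i^-(x)=\zeta_j^+(x)=1\},\qquad q_{ij}=\sum_x\P(E_x^{ij}).
\]
Let $s_x$ move the second step on the left of $x$ to position $i$ and the second step on the right to position $j$, keeping the order of the other steps. Apply it to both $h$ and $g$. On $E^{22}_x$ the two steps moved are flat steps of $h+g$, so $x$ remains the only minimizer, and the same is true of the inverse move. Thus $s_x$ is a bijection from $E_x^{22}$ onto $E_x^{ij}$. It changes $k(h)$ and $k(g)$ by $O(1)$, so
\[
q_{ij}=(1+O(\eps))\sum_x(\nu'\otimes\nu)\big(\one_{E_x^{22}}\,\phi(s_xh)^2\big).
\]
Since $q_{22}\le1$, the triangle inequality in $L^2$ and \eqref{eq:perm} give $q_{ij}=q_{22}+O(\tau)$. Average over $i$ and $j$. By \eqref{eq:freq} and the last claim of Proposition~\ref{prop:exact},
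\[
q_{22}=\sigma\rho^2(1-\rho)^2+O(\tau)=\sigma^3+O(\tau).
\]
Moving a step on one side only, we find in the same way that the terms $\chi^+_x$ and $\chi_x^-$ in \eqref{eq:Psi} contribute $\sigma\rho^2+O(\tau)$ and $\sigma(1-\rho)^2+O(\tau)$ to the sum. Since $\rho^2+(1-\rho)^2=1-2\sigma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We claim that, for all $|\theta|\le1$,
\[
H(\theta)=J(\theta)+\eps^3\psi(\theta)+O(\eps^3\tau).
\]
For $|\theta|\ge1-\tau$, this is \eqref{eq:crude}. For $|\theta|\le1-\tau$ with $\theta L_0\in2\Z$, it follows from \eqref{eq:HL}, Lemma~\ref{lem:local} and the second part of Proposition~\ref{prop:ring}, whose assumptions hold by \eqref{eq:crude}. The Lipschitz property of $H$ fills the gaps, since $1/L_0\le\eps^3\tau$.

By \eqref{eq:mud} and Proposition~\ref{prop:ring},
\[
\mu(1,y)=\max_{|\theta|\le1}\Big(\sqrt{(1-\eps\theta^2)/p}+\theta y+\eps^3\psi(\theta)\Big)+O(\eps^3\tau).
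\]
Without the term $\eps^3\psi$, the maximum equals $e_p(y)$, and it is attained at a point $\theta^*=\min(y/\eps,1)+O(\eps)$. Since $J''\le-\eps$ and $\psi$ is Lipschitz, adding that term changes the maximum by $\eps^3\psi(\theta^*)+O(\eps^5)$. This proves the first formula. The second follows by expanding $e_p(\lambda\eps)=(1+(1+\lambda^2)\eps+\eps^2+\eps^3+\cdots)^{1/2}$.
\end{proof}

\subsection*{Appendix: Proof of Proposition~\ref{prop:ring}}

We treat the planar and the periodic models together, with constants independent of $L$. Times are multiples of $b$. Let $a_t=\E h_t(0)$. By translation invariance, $h_t(y)-\theta y$ has the law of $h_t(0)$.

\medskip\noindent\emph{Optimal paths.}
We have $h_t(0)=\min_x(\theta x+d_t(x,0))$. An optimal path can be traced backwards from $(t,0)$: whenever a mark covers its current row, it moves to one of the two rows bordering that mark. Within a block, such a path cannot pass an unmarked row. (If all rows are marked, it moves by at most twice the number of marks in a period.) Let $\varrho_t$ be the largest distance from $0$ that paths of this kind can reach. Then $\E\varrho_t\le Ct/b\le t$. In particular, $a_t/t$ is $1$-Lipschitz in $\theta$.

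\medskip\noindent\emph{Concentration.}
Let $O$ be the map of one block. By \eqref{eq:sym}, $h_t(0)=\pr{Oh}g$, where $h$ depends on the earlier blocks and $g$ on the later ones. The difference $\pr{Oh}g-\pr hg$ lies between $0$ and twice the number of marks covering a given minimizer of $h+g$. This number is at least $j$ with probability at most $(C\tau)^j$. Reveal the blocks in order. By Jensen's inequality, each martingale increment $\Delta$ satisfies $\E[e^{\lambda\Delta}\mid\text{past}]\le e^{C\tau\lambda^2}$ for $|\lambda|\le1$. Hence, for $t\ge1/\eps$ and $r\le t$,
\begin{equation}\label{eq:conc}
\P\big(|h_r(0)-a_r|\ge u\sqrt{\eps t}\big)\le Ce^{-u}.
\end{equation}

\medskip\noindent\emph{First part.}
Write $h_{t+t'}(0)=\min_x(h_t(x)+d'(x,0))$, where $d'$ comes from the last $t'/b$ blocks and is independent of $h_t$. Choosing the $x$ that minimizes $\theta x+d'(x,0)$ gives $a_{t+t'}\le a_t+a_{t'}$, so the limits exist. The minimum can be restricted to $|x|\le\varrho'$, where $\varrho'$ is the range for these last blocks. So \eqref{eq:conc} and a union bound give $a_{2t}\ge2a_t-C\sqrt{\eps t}\log t$. Summing over dyadic scales,
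\begin{equation}\label{eq:rate}
0\le a_t-tH(\theta)\le C\sqrt{\eps t}\,\log t\qquad(t\ge1/\eps),
\end{equation}
and likewise for $H_L$. For $t\le1/\eps$, both $a_t$ and $tH$ are bounded. At fixed $t$, the periodic value of $a_t$ tends to the planar one as $L\to\infty$. Hence $H_L\to H$.

Clearly $H(\theta)\le\bar d(v)-\theta v$ for all $v$. Conversely, let $X$ be the vertical displacement of an optimal path for $h_t(0)$. Concatenating independent copies of this path gives $\bar d(\E X/t)-\theta\,\E X/t\le a_t/t$. So $H(\theta)=\inf_v(\bar d(v)-\theta v)$. Since $\bar d$ is convex and $1$-Lipschitz, Legendre duality gives the formula for $\bar d$.

\medskip\noindent\emph{Second part.}
Let $L=L_0$, $s=\eps^{8/9}$ and $v=J'(\theta)$, and take $t$ of order $\eps^{-46/9}$. Then
\begin{equation}\label{eq:scales}
\sqrt{\eps t}\,\log t=O(\eps^3\tau t),\qquad\eps^3t\ll\eps s^2t\ll sL .
\end{equation}
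By \eqref{eq:rate}, it suffices to show that the two values of $a_t$ differ by at most $1$.

Couple the two models so that, in the block ending at time $t-r$, their marks agree on the rows within distance $0.45L$ of $vr$. Use \eqref{eq:conc} with $u$ of order $\eps^{-1/18}$, together with \eqref{eq:rate}, the assumptions and a union bound. Outside an event of probability smaller than any power of $\eps$, the following hold for all $r\le t$ and $|x|\le L+|v|t$.
\begin{itemize}
\item[(i)] In both models, every run of rows marked in one block and meeting this region is shorter than $L/100$.
\item[(ii)] In both models, $|h_{t-r}(x)-\theta x-(t-r)J(\theta)|\le C\eps^3t$.
\item[(iii)] For $\theta'=\theta\pm s$, every path of the planar model from $(t-r,x)$ to $(t,0)$ costs at least $rJ(\theta')-\theta'x-C\eps^3t$.
\end{itemize}
For (iii), note that $|\theta'|\le1$, and start the planar model from slope $\theta'$ at time $t-r$.

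Follow an optimal path of either model backwards from $(t,0)$. Suppose that at some block boundary $t-r$ it is, for the first time, at a row $x$ with $|x-vr|\ge L/3$. By (i), it has seen only common marks so far. By (ii) and (iii),
\begin{align*}
h_t(0)&\ge tJ(\theta)+r\big(J(\theta')-J(\theta)-v(\theta'-\theta)\big)-(\theta'-\theta)(x-vr)-C\eps^3t\\
&\ge tJ(\theta)-C\eps s^2t+sL/3-C\eps^3t ,
\end{align*}
for the appropriate choice of sign in $\theta'$, since $|J''|\le C\eps$. In view of \eqref{eq:scales}, this contradicts (ii) at $r=x=0$.

Both optimal paths therefore see only common marks, and the two values of $h_t(0)$ are equal. Finally, $h_t(0)$ lies between $0$ and twice the number of marks covering row $0$. By Cauchy--Schwarz, the exceptional event contributes $o(1)$ to the expectations. \qed

\begin{thebibliography}{99}
\bibitem{BEG} A.-L. Basdevant, N. Enriquez and L. Gerin. Distances in the highly supercritical percolation cluster. \emph{Ann. Probab.} 41 (2013), 4342--4358.
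\bibitem{BEGG} A.-L. Basdevant, N. Enriquez, L. Gerin and J.-B. Gou\'er\'e. The shape of large balls in highly supercritical percolation. \emph{Electron. J. Probab.} 19 (2014), no. 26. Numbering as in arXiv:1305.0104.
\bibitem{BGT} A.-L. Basdevant, J.-B. Gou\'er\'e and M. Th\'eret. First-order behavior of the time constant in Bernoulli first-passage percolation. arXiv:2106.12266.
\bibitem{CF} P. Cartier and D. Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.
\bibitem{CD} R. Cerf and B. Dembin. The time constant for Bernoulli percolation is Lipschitz continuous strictly above $p_c$. \emph{Ann. Probab.} 50 (2022).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.
\bibitem{Durrett} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.
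\bibitem{GM04} O. Garet and R. Marchand. Asymptotic shape for the chemical distance and first-passage percolation on the infinite Bernoulli cluster. \emph{ESAIM Probab. Stat.} 8 (2004), 169--199.
\bibitem{GM07} O. Garet and R. Marchand. Large deviations for the chemical distance in supercritical Bernoulli percolation. \emph{Ann. Probab.} 35 (2007), 833--866.
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118 (1988), 31--59.
\bibitem{Hoef} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{JPS} W. Jockusch, J. Propp and P. Shor. Random domino tilings and the arctic circle theorem. arXiv:math/9801068.
\bibitem{Joh} K. Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209 (2000), 437--476.
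\bibitem{MSZ} J. B. Martin, A. Sly and L. Zhang. Convergence of the environment seen from geodesics in exponential last-passage percolation. arXiv:2106.05242.
\bibitem{OpenAI} OpenAI. Strict convexity and differentiability of the planar exponential first-passage limit shape. Preprint, 2026, github.com/openai/math.
\bibitem{SSNI} M. Schreckenberg, A. Schadschneider, K. Nagel and N. Ito. Discrete stochastic models for traffic flow. \emph{Phys. Rev. E} 51 (1995), 2939--2949.
\end{thebibliography}

\end{document}
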